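\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{Global Solutions of the Resonant Nonlinear Schr\"odinger Equation
with Nontrivial Boundary Conditions and Completeness of the Hirota Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ill-posed Cauchy problem for the resonant nonlinear Schr\"odinger (RNLS)
equation is considered for smooth data with bounded density and velocity. A
solution for all positive times is shown to exist if and only if the Toda chain
generated by the data is positive. The solution is then unique, with no growth
condition, and its density is uniformly bounded. Among data that approach a
nonzero background exponentially, only the Hirota $N$-soliton data have this
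property. The exponential rate cannot be replaced by $\exp(-|x|^a)$ for any $a<1$.
\end{abstract}

\section{Introduction}

The resonant nonlinear Schr\"odinger (RNLS) equation
\begin{equation}
i\frac{\partial\psi}{\partial t'}+\frac{\partial^2\psi}{\partial x^2}
-\frac12|\psi|^2\psi=(1+\beta^2)\frac{1}{|\psi|}
\frac{\partial^2|\psi|}{\partial x^2}\,\psi,\qquad \beta>0,
\label{RNLS}
\end{equation}
belongs to an integrable family introduced in \cite{PL}. It governs long
magnetoacoustic waves in a cold plasma of density $|\psi|^2$ \cite{LPRS}, so the
relevant solutions have no zeros and tend to a nonzero background. Lee and
Pashaev \cite{LP} obtained one- and two-soliton solutions of this kind by the
Hirota method.

In hydrodynamic variables (\ref{RNLS}) is a form of the Kaup--Broer system
\cite{Kaup}, which is surveyed in \cite{KS}. For this system $N$-soliton and
finite-gap solutions are known \cite{Kaup,MY,H85}. Nabelek and Zakharov
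\cite{NZ} constructed their limits as $N\to\infty$, and soliton gases were
studied in \cite{CER}. Sattinger and Szmigielski \cite{SS} used a
Riemann--Hilbert problem to obtain global solutions of Kaup's equations for
classes of scattering data. On the other hand, Ambrose, Bona and Milgrom
\cite{ABM} proved that the Cauchy problem is ill-posed in Sobolev spaces: small
smooth solutions can blow up in an arbitrarily short time. For the related
``bad'' Boussinesq equation, Charlier and Lenells \cite{CL} treated generic
solitonless Schwartz data and obtained global solutions when the unstable
nonlinear modes vanish. These works give families of global solutions and
families of singular ones. To our knowledge, the set of all data for which
(\ref{RNLS}) is solvable for all positive times has not been described.

Here we describe this set for smooth data with bounded density and velocity,
with no assumption of decay, smallness, analyticity or genericity
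(Theorem~\ref{T1}). The criterion is a sequence of pointwise differential
inequalities. We then prove the converse of the construction in \cite{LP} and of
its extension to $N$ solitons: every global solution whose initial data approach
the background exponentially is an $N$-soliton solution (Theorem~\ref{T2}). This
becomes false for stretched exponential decay (Theorem~\ref{T3}).

The Toda chain of transformations that we use is classical \cite{LSY,AFGZ}. The
new point is that global existence forces this chain to be positive, through an
inequality modelled on that of Li and Yau for the heat equation \cite{LY}.
Conversely, positivity turns the ill-posed problem into a well-posed parabolic one.

\section{Resonant NLS and its bilinear form}

By a solution of (\ref{RNLS}) we mean a $C^\infty$ function without zeros. It is
called \emph{global} if it is defined for all $x\in\R$ and $t'\ge0$. Write
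$\psi=\sqrt\rho\,e^{-iS}$, where $\rho$ is the density and $u=-2S_x$ the
velocity. As in \cite{LP}, the positive functions
\[
q=\frac{\sqrt\rho}{2\beta}\,e^{S/\beta},\qquad
r=\frac{\sqrt\rho}{2\beta}\,e^{-S/\beta}
\]
and the time $t=\beta t'$ bring (\ref{RNLS}) to the reaction-diffusion system
\begin{equation}
q_t=q_{xx}+2wq,\qquad -r_t=r_{xx}+2wr,\qquad w=qr .
\label{RD}
\end{equation}
The normalized density and velocity are
\[
w=\frac{\rho}{4\beta^2},\qquad v=\Big(\ln\frac rq\Big)_x=\frac u\beta .
\]

System (\ref{RD}) is the compatibility condition of the AKNS pair \cite{AKNS}
\begin{equation}
\Psi_x=U\Psi,\quad U=\begin{pmatrix}\lambda&-r\\ q&0\end{pmatrix},\qquad
\Psi_t=\begin{pmatrix}-\lambda^2-w&\lambda r+r_x\\ q_x-\lambda q&w\end{pmatrix}\Psi .
\label{Lax}
\end{equation}
The ratio $\varphi=\Psi_1/\Psi_2$ satisfies the Riccati equation
\begin{equation}
\varphi_x=\lambda\varphi-r-q\varphi^2 .
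\label{Ric}
\end{equation}
Cross differentiation shows that for every solution of (\ref{RD}) on a strip
there is a function $f$, unique up to an affine term, with
\begin{equation}
f_{xx}=w,\quad f_{xt}=rq_x-qr_x,\quad
f_{tt}=rq_{xx}+qr_{xx}-2q_xr_x+2w^2 .
\label{f}
\end{equation}

We recall the soliton solutions. Take $N\ge0$, distinct nonzero numbers
$z_1,\dots,z_N$ in $(-1,1)$ and real phases $\eta_j^{(0)}$. Put
\[
k_j=\frac1{z_j}-z_j,\quad \lambda_j=\frac1{z_j}+z_j,\quad
\eta_j=k_j(x-\lambda_jt)+\eta_j^{(0)},\quad
A_{jl}=\Big(\frac{z_j-z_l}{1-z_jz_l}\Big)^2,
\]
\begin{equation}
F_n=\sum_{I\subset\{1,\dots,N\}}\ \prod_{j\in I}z_j^{2n}e^{\eta_j}
\prod_{j<l,\ j,l\in I}A_{jl}.
\label{Fn}
\end{equation}
These functions satisfy the bilinear Toda and modified KP equations
\cite{H73,H85,JM}
\[
(D_x^2+2)F_n\cdot F_n=2F_{n+1}F_{n-1},\qquad (D_t-D_x^2)F_{n+1}\cdot F_n=0 .
\]
Hence for any $\mu>0$
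\begin{equation}
q=\mu e^{2t}\frac{F_1}{F_0},\qquad r=\mu^{-1}e^{-2t}\frac{F_{-1}}{F_0},\qquad
w=1+(\ln F_0)_{xx}
\label{Nsol}
\end{equation}
is a positive solution of (\ref{RD}), the \emph{$N$-soliton solution}. Its
background is $w=1$, $v=0$. Any other constant background with $w>0$ is reached
by the symmetries
\begin{equation}
(q,r)\mapsto c\,(q,r)(cx,c^2t),\qquad
(q,r)\mapsto\big(e^{cx+c^2t}q(x+2ct,t),\,e^{-cx-c^2t}r(x+2ct,t)\big),
\label{sym}
\end{equation}
and we keep the same name for the images of (\ref{Nsol}). The cases $N=1,2$ are
the solutions of \cite{LP}.

\section{The Toda chain}

Let $(q,r)$ solve (\ref{RD}) with $r>0$, and put $b=r_x/r$, $\hat w=w+b_x$. Then
\begin{equation}
b_t=-(b_x+b^2+2w)_x,\qquad w_t=(w_x-2bw)_x,
\label{bw}
\end{equation}
and so $\hat w_t=-(\hat w_x+2b\hat w)_x$. For $\hat q=1/r$ and $\hat r=r\hat w$
this gives
\[
\hat q_t-\hat q_{xx}=2\hat w\hat q,\qquad
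-\hat r_t-\hat r_{xx}=2wr\hat w+2b_xr\hat w=2\hat w\hat r .
\]
Thus $(\hat q,\hat r)$ is again a solution. This is the Schlesinger
transformation \cite{LSY,AFGZ}. Starting from $r_{-1}=1/q$ and $r_0=r$, we
iterate it as long as $r_n>0$:
\begin{equation}
q_n=\frac1{r_{n-1}},\quad w_n=\frac{r_n}{r_{n-1}},\quad b_n=(\ln r_n)_x,\quad
r_{n+1}=r_n(w_n+b_{n,x}).
\label{chain}
\end{equation}
The result is a Toda lattice in which $x$ is the time variable,
\begin{equation}
b_{n,x}=w_{n+1}-w_n,\qquad w_{n,x}=w_n(b_n-b_{n-1}),\qquad n\ge0,
\label{Toda}
\end{equation}
with $w_0=w$ and $b_0+b_{-1}=v$.

The recursion contains only $x$-derivatives, so it applies to initial data. We
call smooth positive functions $q(x),r(x)$ \emph{admissible} if one of the
following holds:
\begin{enumerate}
\item[1)] $r_n(x)>0$ for all $n$ and $x$, in which case we put $L=\infty$;
\item[2)] for some finite $L\ge1$, $r_n(x)>0$ for $n<L$ and all $x$, and
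$r_L\equiv0$.
\end{enumerate}
We call $L$ the length of the chain. The first condition, $w_1\ge0$, reads in
physical variables
\[
\rho+2\beta u_x+2\beta^2(\ln\rho)_{xx}\ge0 .
\]
Admissible data need not be analytic. For example, any smooth $w>0$ together
with $b_0=-\int w\,dx$ gives $L=1$.

Let $f_n$ be the function (\ref{f}) of the pair $(q_n,r_n)$, $n\ge1$. Where
$r_n>0$, its Hessian form is
\begin{equation}
(\xi\partial_x+\eta\partial_t)^2f_n
=w_n\Big[\big(\xi-(b_n+b_{n-1})\eta\big)^2+(w_{n+1}+w_{n-1})\eta^2\Big].
\label{Hess}
\end{equation}
Positivity of the chain therefore makes $f_n$ jointly convex in $x$ and $t$.

\section{A Harnack inequality}

We now show that a global solution is admissible at every time. Nothing is
assumed about its behavior as $|x|\to\infty$.

\subsection{The first step of the chain}

Consider a positive solution on $\R\times(0,T)$, and use the reversed time
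$s=T-t$. Then $r_s=r_{xx}+2wr$ and $r_{1,s}=r_{1,xx}+2r_1^2/r$. Let $c(s)$ be
either $1/(2s)$ or $0$, so that $c'=-2c^2$, and put $Z=-r_1-cr$. We find
\[
Z_s-Z_{xx}=-\frac2r\,Z(Z+2cr)-2cwr .
\]
By Kato's inequality the positive part $Z_+$ satisfies, as a distribution,
\begin{equation}
(Z_+)_s-(Z_+)_{xx}\le-\frac{2Z_+^2}{r}.
\label{Kato}
\end{equation}
Suppose that $Z_+\to0$ locally uniformly as $s\to0$. We claim that $Z_+\equiv0$.

Fix $0<s_1<s_2<T$, and let
$\Gamma(x,s)=(4\pi(s_2-s))^{-1/2}e^{-x^2/4(s_2-s)}$. The function $r$ is a
positive supersolution of the heat equation. Comparison with the Dirichlet
problem on expanding intervals gives
\begin{equation}
\int_\R r(x,s)\,\Gamma(x,s)\,dx\le r(0,s_2),\qquad 0<s<s_2 .
\label{Gauss}
\end{equation}
Let $\zeta$ be a fixed smooth cutoff function of $x/R$, equal to $1$ for
$|x|\le R$ and to $0$ for $|x|\ge2R$. For $s\le s_1$ and $R\ge1$,
\[
\big|(\partial_s+\partial_x^2)(\Gamma\zeta^4)\big|
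=\big|2\Gamma_x(\zeta^4)_x+\Gamma(\zeta^4)_{xx}\big|
\le C\,\Gamma\zeta^2\,\mathbf 1_{|x|\ge R},
\]
with $C$ independent of $R$. Test (\ref{Kato}) with $\Gamma\zeta^4$, and use
$CZ_+\zeta^2\le2Z_+^2\zeta^4/r+C^2r/8$. This yields
\[
\int_\R Z_+\Gamma\zeta^4\Big|_{s=s_1}dx\le
\frac{C^2}{8}\int_0^{s_1}\!\!\int_{|x|\ge R}r\,\Gamma\,dx\,ds .
\]
By (\ref{Gauss}) the right side tends to zero as $R\to\infty$, which proves the
claim.

For $c=1/(2s)$ the assumption on $Z_+$ is automatic when the solution is smooth
up to $t=T$. We may apply this with any $T'<T$ and let $T'\to T$. We have proved

\begin{lemma}\label{L1}
Every positive solution of (\ref{RD}) on $\R\times(0,T)$ satisfies
\begin{equation}
w_1=qr+(\ln r)_{xx}\ge-\frac1{2(T-t)} .
\label{Harnack}
\end{equation}
If $r_1\to0$ locally uniformly as $t\to T$, then $w_1\ge0$.
\end{lemma}

The constant is sharp. Indeed, for any $\nu>0$ the solution
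$r=s^{\nu-1/2}e^{-x^2/4s}$, $q=\frac\nu2s^{-\nu-1/2}e^{x^2/4s}$ has
$w_1=(\nu-1)/(2s)$. Inequality (\ref{Harnack}) also bounds the lifespan: if
$w_1(x_0,0)<0$ at one point, then $T\le1/(2|w_1(x_0,0)|)$.

\subsection{The whole chain}

Let the solution be global, and suppose that $r_0,\dots,r_{n-1}$ are positive for
all $t\ge0$, where $n\ge1$. Lemma~\ref{L1} for the pair $(q_{n-1},r_{n-1})$,
with $T\to\infty$, gives $r_n\ge0$. Suppose that $r_n$ has a zero. By the strong
maximum principle there is $T\ge0$ such that $r_n\equiv0$ for $t\ge T$ and
$r_n>0$ for $t<T$. We must exclude $T>0$.

If $g\ge0$ on $[x-1,x+1]$, Taylor's formula gives
$g'(x)^2\le2g(x)\,(\sup|g''|+2g(x))$. Consequently
\[
r_{n+1}=r_nw_n+r_{n,xx}-r_{n,x}^2/r_n\to0
\]
locally uniformly as $t\uparrow T$. The second part of Lemma~\ref{L1}, for the
pair $(q_n,r_n)$, gives $w_{n+1}\ge0$ for $0<t<T$. By (\ref{Hess}), $f_n$ is
convex on $\R\times[0,T]$. Since $w_n(\cdot,T)=0$, we may normalize
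$f_n(\cdot,T)=0$. Then
\[
f_n(x,T/2)\le\tfrac12f_n(2x,T)+\tfrac12f_n(0,0)=\tfrac12f_n(0,0).
\]
A convex function on $\R$ which is bounded above is constant. Hence
$w_n(\cdot,T/2)=0$, a contradiction. Thus $r_n$ is either positive everywhere or
identically zero, and induction gives

\begin{lemma}\label{L2}
A global solution is admissible at every $t\ge0$, and the length of its chain
does not depend on $t$.
\end{lemma}

\section{Jacobi matrix and Weyl function}

In this section the time is fixed and $(q,r)$ is admissible. Let $J(x)$ be the
symmetric tridiagonal matrix with indices $0\le n<L$ and entries
$J_{nn}=b_n$, $J_{n-1,n}=\sqrt{w_n}$. We shall see that bounds on $w$ and $v$
alone control all of its entries.

Suppose that functions $\varphi_n\ne0$ and $\varphi_{n+1}$ are related by
\begin{equation}
\lambda-b_n=\frac{r_n}{\varphi_n}+\frac{\varphi_{n+1}}{r_n},\qquad 0\le n<L .
\label{cf}
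\end{equation}
Let $d_n=\varphi_{n,x}-\lambda\varphi_n+r_n+q_n\varphi_n^2$ be the error in the
Riccati equation of the pair $(q_n,r_n)$. Substituting
$\varphi_{n+1}=\lambda r_n-r_{n,x}-r_n^2/\varphi_n$ and (\ref{chain}), we get
\begin{equation}
d_{n+1}=(r_n/\varphi_n)^2\,d_n .
\label{defect}
\end{equation}

Assume that (\ref{Ric}) with $\lambda=K$ has a positive solution $\varphi_0$ on
$\R$. We show inductively that $\varphi_n>0$ for $n<L$, and that $\varphi_L\ge0$
if $L$ is finite. By (\ref{defect}), $\theta_n=e^{-Kx}\varphi_n$ satisfies
\[
\theta_{n,x}=-e^{-Kx}r_n-e^{Kx}\theta_n^2/r_{n-1}.
\]
If $\theta_n>0$, then $\int_0^\infty e^{-Kx}r_n\,dx<\infty$, and so
$\int_0^\infty e^{Kx}r_n^{-1}dx=\infty$ by the Cauchy--Schwarz inequality. The
function $\theta_{n+1}$ is smooth and nonincreasing on $\R$. If it were negative
at some point, it would stay negative to the right. There we would have
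$(1/\theta_{n+1})_x\ge e^{Kx}/r_n$, which forces $1/\theta_{n+1}\to+\infty$.
Hence $\theta_{n+1}\ge0$. For $n+1<L$ it is strictly decreasing and therefore
positive.

Now $w_n=(\varphi_n/r_{n-1})(r_n/\varphi_n)$, so that
\[
2\sqrt{w_n}\,\xi_{n-1}\xi_n\le\frac{\varphi_n}{r_{n-1}}\,\xi_{n-1}^2
+\frac{r_n}{\varphi_n}\,\xi_n^2 .
\]
Summing over $n$ for a finitely supported real sequence $\xi$ and using
(\ref{cf}), we obtain $J(x)\le K$. The reflection
$(x,\lambda,\varphi)\mapsto(-x,-\lambda,-\varphi)$ changes the sign of all
$b_n$. It shows that a negative solution for $\lambda=-K$ gives $J(x)\ge-K$.

Such solutions exist when
\begin{equation}
K=\sup_x\big(\tfrac12|v|+2\sqrt w\,\big)<\infty .
\label{K}
\end{equation}
Indeed, for $\varphi=\sqrt{r/q}\;\vartheta$ and $\lambda=K$, equation (\ref{Ric})
becomes $\vartheta_x=(K-v/2)\vartheta-\sqrt w\,(1+\vartheta^2)$. The right side is
negative at $\vartheta=0$ and nonnegative at $\vartheta=1$. So the solution with
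$\vartheta(X)=0$ stays in $[0,1]$ for $x\le X$. A subsequential limit as
$X\to\infty$ is a nonnegative solution on $\R$. It has no zero, because it would
change sign there. The negative solution follows by reflection. We arrive at

\begin{lemma}\label{L3}
Let $(q,r)$ be admissible, and let (\ref{Ric}) have on $\R$ a positive solution
for $\lambda=K$ and a negative one for $\lambda=-K$. Then $\|J(x)\|\le K$ for all
$x$, and every pair $(q_n,r_n)$, $n<L$, has such solutions too. If $w$ and $v$
are bounded, these solutions exist for $K$ given by (\ref{K}).
\end{lemma}

Now let $\|J(x)\|\le K$ for all $x$ and let $\lambda$ be nonreal. Denote by
$J^{(n)}$ the part of $J$ with indices $\ge n$, and put
\[
g_n=\langle e_n,(\lambda-J^{(n)})^{-1}e_n\rangle,\qquad \varphi_n=r_ng_n,
\]
with $\varphi_L=0$ if $L$ is finite. Then (\ref{cf}) is the usual continued
fraction relation $1/g_n=\lambda-b_n-w_{n+1}g_{n+1}$. By (\ref{Toda}) the first
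two derivatives of the entries of $J$ are bounded uniformly in $n$, locally in
$x$. So $J(x)$ is differentiable in norm, and
\[
d_n/r_n=g_{n,x}-(\lambda-b_n)g_n+1+w_ng_n^2
\]
is bounded in $n$. If $L$ is finite, then $d_L=0$ and (\ref{defect}) gives
$d_0=0$. If $L=\infty$, then (\ref{defect}) reads
$d_n/r_n=w_{n+1}g_n^2\,d_{n+1}/r_{n+1}$. For $|\lambda|\ge3K$ we have
$|w_{n+1}g_n^2|\le1/4$, so again $d_0=0$. By analyticity this holds for all
nonreal $\lambda$. Thus we have

\begin{lemma}\label{L4}
For admissible data with bounded $w$ and $v$, the Weyl function
$\varphi(x,\lambda)=r(x)\langle e_0,(\lambda-J(x))^{-1}e_0\rangle$ solves
(\ref{Ric}) for all nonreal $\lambda$. It is holomorphic outside $[-K,K]$, it is
$O(1/\lambda)$ at infinity, and $\im\varphi\cdot\im\lambda<0$.
\end{lemma}

\section{Global solutions. Bounded initial data}

Let the initial data be admissible, with bounded $w$ and $v$, and let $K$ be the
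number (\ref{K}) at $t=0$. We first observe that the bound of Lemma~\ref{L3}
propagates in time. The pair (\ref{Lax}) implies the transport equations
\begin{equation}
\Psi_{1,t}+(\lambda+b_0)\Psi_{1,x}=(\lambda b_0-w)\Psi_1,\qquad
\Psi_{2,t}+(\lambda+b_{-1})\Psi_{2,x}=w\Psi_2 .
\label{transport}
\end{equation}
Suppose that $b_0$ and $b_{-1}$ are $O(1+|x|)$ on a strip $0\le t\le T$. Then
every backward characteristic reaches $t=0$. A solution $\varphi$ of (\ref{Ric})
at $t=0$ gives $\Psi=(\varphi,1)^{\mathsf T}\exp\int_0^xq\varphi$, which extends
to the strip by compatibility of (\ref{Lax}). If $\varphi$ has a fixed sign, then
by (\ref{transport}) both components of $\Psi$ keep their signs. So the positive
and negative solutions required in Lemma~\ref{L3} exist at every $t\le T$.

\subsection{Existence}

Equations (\ref{bw}) and (\ref{Toda}) allow us to write the evolution of the
chain as a \emph{forward} parabolic system,
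\begin{equation}
b_{n,t}=(b_{n,x}-b_n^2-2w_{n+1})_x\quad(n\ge-1),\qquad
w_{n,t}=(w_{n,x}-2b_nw_n)_x\quad(n\ge0).
\label{par}
\end{equation}
We solve (\ref{par}) with all $b_n,w_n$ regarded as independent unknowns. The
initial values are those of the chain of the data, completed by $b_n=w_n=0$ for
$n\ge L$. They satisfy (\ref{Toda}) for all $n\ge0$. They are uniformly bounded
by Lemma~\ref{L3} and the relation $b_{-1}=v-b_0$.

The system has the form $Y_t=Y_{xx}+\Phi(Y)_x$, with $\Phi$ a polynomial map of
$\ell^\infty$. We have
$\|\partial_xe^{t\partial_x^2}\|_{L^\infty\to L^\infty}=(\pi t)^{-1/2}$. The
contraction argument for the Duhamel equation therefore gives a unique bounded
local solution, which continues as long as its supremum over $n$ and $x$ stays
finite. Local parabolic regularity, applied to all components at once, shows
that it is smooth up to $t=0$. The Duhamel equation for difference quotients
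gives $|Y_x|\le Ct^{-1/2}$ on compact subintervals of the interval of existence.
The components with $n\ge0$ form a closed system whose data are uniformly
Lipschitz by (\ref{Toda}), and for them it gives $|Y_x|\le C$.

Next we check that (\ref{Toda}) persists. For $n\ge0$ put
\[
\alpha_n=b_{n,x}-w_{n+1}+w_n,\qquad \gamma_n=w_{n,x}-w_n(b_n-b_{n-1}).
\]
These functions are bounded and vanish at $t=0$. From (\ref{par}) we compute
\begin{align*}
\alpha_{n,t}-\alpha_{n,xx}&=-2(b_n\alpha_n+\gamma_{n+1})_x,\\
\gamma_{n,t}-\gamma_{n,xx}&=-2(b_n\gamma_n+w_n\alpha_n)_x
-2b_{n-1,x}\gamma_n+2w_{n,x}\alpha_n .
\end{align*}
So $E(t)=\sup_{n,x}(|\alpha_n|+|\gamma_n|)$ satisfies
$E(t)\le C\int_0^t\big((t-s)^{-1/2}+s^{-1/2}\big)E(s)\,ds$, and $E\equiv0$. The
equation for $w_n$ is linear with bounded coefficients. Hence $w_n$ stays
positive for $n<L$ and zero for $n\ge L$.

Define $r_{-1}=1/q$ and $r_0=r$ from their initial values by
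\begin{equation}
(\ln r_n)_x=b_n,\qquad(\ln r_n)_t=b_{n,x}-b_n^2-2w_{n+1}.
\label{rec}
\end{equation}
These equations are compatible by (\ref{par}). By (\ref{Toda}), both $\ln(qr)$
and $\ln w_0$ have $x$-derivative $b_0-b_{-1}$ and $t$-derivative
$-(b_0+b_{-1})_x-b_0^2+b_{-1}^2$. Thus $qr=w_0$, and (\ref{rec}) becomes
(\ref{RD}). This local solution is admissible at each time, with chain
$(b_n,w_n)$.

It remains to bound it. By (\ref{transport}) and Lemma~\ref{L3},
$\|J(x,t)\|\le K$. So $|b_n|\le K$ and $w_{n+1}\le K^2$ for $n\ge0$. Since
$w_0=w_1-b_{0,x}$, the Duhamel formula started at any time $t_1$ gives
\[
\|w_0(t_1+s)\|_\infty\le K^2+\frac K{\sqrt{\pi s}}
+2K\int_0^s\frac{\|w_0(t_1+\sigma)\|_\infty}{\sqrt{\pi(s-\sigma)}}\,d\sigma .
\]
The singular Gronwall inequality at $s=K^{-2}$ yields $w_0\le CK^2$ for
$t\ge K^{-2}$, with an absolute constant $C$. For $t\le K^{-2}$ the same follows
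by starting at $t_1=0$, where $w_0\le K^2/4$. Finally,
\[
b_{-1,t}=b_{-1,xx}-2b_{-1}b_{-1,x}+2w_0(b_{-1}-b_0),
\]
so by the maximum principle $\|b_{-1}\|_\infty$ grows at most exponentially. The
solution is therefore global.

\subsection{Uniqueness}

Consider any global solution with the same data, with no restriction on its
growth for $t>0$. By Lemma~\ref{L2} it has a chain of length $L$ at all times.
The formulas
\[
w_n=w_{n+1}-(\ln r_n)_{xx},\qquad r_{n-1}=r_n/w_n
\]
recover $(q,r)$ from any one pair $(r_n,w_{n+1})$ with $n<L$. It suffices to show
that one such pair is determined by the data.

If $L$ is finite, then $w_L=0$ and $q_L=1/r_{L-1}$ is a positive solution of the
heat equation. By Widder's theorem \cite{Widder} such a solution is determined
by its initial values.

If $L=\infty$, every $f_n$ with $n\ge1$ is convex on the half-plane by
(\ref{Hess}). Since $w_n(x,0)\le K^2$, for $t\le T$ we get
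\[
f_n(x,t)\le\tfrac12f_n(2x,0)+\tfrac12f_n(0,2t)\le C_{n,T}(1+x^2).
\]
Also $f_n$ lies above a tangent plane. Convexity in $x$ now gives
$f_{n,x}=O(1+|x|)$. By (\ref{Toda}), $b_n-(f_{n+1}-f_n)_x$ depends only on $t$.
Hence $b_1$ and $b_2$ are $O(1+|x|)$ on each strip. We can therefore apply
(\ref{transport}) and Lemma~\ref{L3} to the pair $(q_2,r_2)$. It follows that
$|b_n|\le K$ and $w_{n+1}\le K^2$ for all $n\ge2$ and $t\ge0$. These functions
form a bounded solution of a closed subsystem of (\ref{par}), so they are
determined by the data. By (\ref{rec}) so is $r_2$.

Together with Lemma~\ref{L2}, this proves our first main result.

\begin{theorem}\label{T1}
Let $\psi(x,0)$ be smooth and nowhere zero, with bounded density $\rho$ and
velocity $u$. Equation (\ref{RNLS}) has a global solution with these data if and
only if they are admissible. In that case the global solution is unique, with no
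condition at spatial infinity for positive times, and
\[
\sup_{x\in\R,\ t\ge0}\rho(x,t)\le C\sup_{x\in\R}\big(\rho(x,0)+u(x,0)^2\big),
\]
where $C$ is an absolute constant, independent also of $\beta$.
\end{theorem}

\section{Global solutions and solitons. Non-trivial boundary conditions}

We now determine all admissible data such that, for some $\rho_\infty>0$,
$u_\infty\in\R$ and $\varepsilon>0$,
\begin{equation}
|\rho(x,0)-\rho_\infty|+|u(x,0)-u_\infty|\le Ce^{-\varepsilon|x|}.
\label{decay}
\end{equation}
All functions below are taken at $t=0$. By (\ref{sym}) we may assume $w\to1$ and
$v\to0$, and we keep the letter $\varepsilon$ for the rescaled rate. Then
$r\to r_\pm>0$ and $q\to q_\pm=1/r_\pm$ as $x\to\pm\infty$, with error
$O(e^{-\varepsilon|x|})$.

\subsection{Absence of reflection}

Put $\lambda=z+1/z$ and $k=1/z-z$. The limits $U_\pm$ of the matrix $U$ have
eigenvalues $z$ and $1/z$. The Volterra equation
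\begin{equation}
M(x)=\binom{r_\pm z}{1}+\int_{\pm\infty}^x
e^{(U_\pm-z)(x-s)}\big(U(s)-U_\pm\big)M(s)\,ds
\label{Volterra}
\end{equation}
defines the Jost solutions $\Psi^\pm=e^{zx}M$. In the range of integration the
exponential has norm at most $C(1+|x-s|)e^{\max(0,\mp\re k)|x-s|}$, locally
uniformly in $z\neq0$. Hence $\Psi^\pm$ is a nonzero solution, holomorphic in
\[
\mathcal D_\pm=\{z\ne0:\ \pm\re k>-\varepsilon\},
\]
and $y^\pm=\Psi_1^\pm/\Psi_2^\pm$ satisfies
\begin{equation}
y^\pm(x,z)\to r_\pm z\quad\text{as }x\to\pm\infty,
\quad\text{locally uniformly in }\mathcal D_\pm .
\label{limit}
\end{equation}
The sets $\mathcal D_\pm$ cover $\mathbb C\setminus\{0\}$. Their intersection is
connected, because it is a double cover of the strip $|\re k|<\varepsilon$, and
this strip contains the branch points $k=\pm2i$.

Let $z$ be nonreal with $|z|<1$. By Lemma~\ref{L4}, the imaginary part of the
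Weyl function $\varphi(x,z+1/z)$ has the sign of $\im z$ for all $x$. If
$\pm\re z>0$, then $\pm\re k>0$. By Levinson's theorem on integrable
perturbations of constant systems, every solution of $\Psi_x=U\Psi$ that is not
proportional to $\Psi^\pm$ then has $\Psi_1/\Psi_2\to r_\pm/z$ as
$x\to\pm\infty$. The imaginary part of this limit has the opposite sign.
Therefore
\[
\varphi(x,z+1/z)=y^\pm(x,z)\qquad\text{for }\pm\re z>0 .
\]
By continuity $y^+=y^-$ on the segment from $0$ to $i$. So
$\det(\Psi^+,\Psi^-)$ vanishes on this segment, and hence on all of
$\mathcal D_+\cap\mathcal D_-$. The functions $y^\pm$ thus join into one function
$y(x,z)$, meromorphic in $z\ne0$. In the unit disc $y=\varphi$. In particular $y$
is real on the real axis, and $y=O(z)$ as $z\to0$, locally uniformly in $x$.

We also need the behavior at infinity. Let $z\to\infty$ with $\re k\ge0$, and let
$x\ge x_0$. The exponential in (\ref{Volterra}) for $\Psi^+$ equals
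$\operatorname{diag}(1,e^{k(x-s)})+O(1/z)$. So $m=M/(r_+z)$ is bounded, and
\begin{align*}
m_1(x)&=1+\int_x^\infty(r-r_+)\,m_2\,ds+O(1/z),\\
m_2(x)&=-\int_x^\infty e^{k(x-s)}(q-q_+)\,m_1\,ds+O(1/z).
\end{align*}
Insert the first formula in the second and change the order of integration. This
bounds $|m_2|$ by
\[
C\sup_{x_0\le x\le\sigma}\Big|\int_x^\sigma e^{k(x-s)}(q-q_+)\,ds\Big|+O(1/z),
\]
which tends to zero by the Riemann--Lebesgue lemma. Then $m_1\to1$. For
$\re k\le0$ the same argument applies to $\Psi^-$. Thus $1/y\to0$ as
$z\to\infty$, locally uniformly in $x$, and $y$ is a rational function of $z$.

Write $y(0,z)=P(z)/Q(z)$ with coprime real polynomials, where $P(0)=0$,
$Q(0)=1$, and $\deg P=N+1>\deg Q$. Let $p$ be the leading coefficient of $P$. Let
$\Psi(x,z)$ solve $\Psi_x=U\Psi$ with $\Psi(0,z)=(P(z),Q(z))^{\mathsf T}$. It is
nonzero and holomorphic for $z\ne0$, and $\Psi_1/\Psi_2=y$. Near $z=0$ and
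$z=\infty$, respectively,
\[
\Psi_2=Q(z)\exp\int_0^xqy\,ds,\qquad \Psi_1=P(z)\exp\int_0^x(\lambda-r/y)\,ds .
\]
By Liouville's theorem the components of $e^{-zx}\Psi$ are polynomials in $z$,
\[
P(x,z)=\sum_{i=1}^{N+1}P_i(x)z^i,\quad P_{N+1}=p,\qquad
Q(x,z)=\sum_{i=0}^NQ_i(x)z^i,\quad Q_0=1 .
\]
They satisfy $P_x=P/z-rQ$ and $Q_x=qP-zQ$. The coefficients of $z^0$ in the first
equation and of $z^{N+1}$ in the second give
\begin{equation}
r=P_1,\qquad q=Q_N/p .
\label{qr}
\end{equation}

\subsection{The discrete spectrum}

Since $\operatorname{tr}U=\lambda$, the Wronskian
\begin{align*}
W(z)&=e^{-\lambda x}\det\big(\Psi(x,z),\Psi(x,1/z)\big)\\
&=Q(x,z)\,Q(x,1/z)\,\big[y(x,z)-y(x,1/z)\big]
\end{align*}
does not depend on $x$. It is a Laurent polynomial with highest term $pz^{N+1}$,
and $W(1/z)=-W(z)$. Let $z_0$ be a zero with $0<|z_0|\le1$. Then
$\Psi(x,1/z_0)=\kappa\Psi(x,z_0)$ with a constant $\kappa\ne0$, and so
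$y(x,z_0)=y(x,1/z_0)$ for all $x$. We claim that
\begin{equation}
z_0\in\R,\qquad \kappa W'(z_0)>0 .
\label{sign}
\end{equation}

Choose the sign so that $1/z_0\in\mathcal D_\pm$, and let $x\to\pm\infty$. By
(\ref{limit}), $y(x,1/z)\to r_\pm/z$ uniformly near $z_0$. Put
$\delta(x)=\partial_z[y(x,z)-y(x,1/z)]$ at $z=z_0$. There are two cases.

1) If $|z_0|=1$, then also $y(x,z)\to r_\pm z$ near $z_0$. Hence $z_0^2=1$, and
$\delta(x)\to2r_\pm>0$.

2) If $|z_0|<1$, then $z_0$ is real. Otherwise $\im y(x,z_0)$ would have the sign
of $\im z_0$, while its limit $\im(r_\pm/z_0)$ has the opposite sign. For large
$\pm x$ the value $y(x,z_0)$ is finite. Since $y$ maps the upper half of the disc
into the upper half-plane, $\partial_zy(x,z_0)\ge0$. Hence
$\liminf\delta(x)\ge r_\pm/z_0^2>0$.

In both cases $W'(z_0)=\kappa e^{-\lambda x}\Psi_2(x,z_0)^2\,\delta(x)$, with
$\Psi_2\ne0$ and $\delta>0$ for large $\pm x$. This proves (\ref{sign}).

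All zeros of $W$ are therefore real and simple. They are $\pm1$ and $z_j^{\pm1}$,
with distinct nonzero $z_1,\dots,z_N$ in $(-1,1)$, and
\[
W(z)=p\,(z-1/z)\prod_{j=1}^N(\lambda-\lambda_j).
\]
Let $\kappa_j$ be the constant belonging to $z_j$, and put
\[
\Pi=\prod_{l=1}^N(-z_l),\qquad \sigma_j=\prod_{l\ne j}\frac{1/z_j-z_l}{z_j-z_l}.
\]
Using $\lambda_j-\lambda_l=(z_j-z_l)(1/z_j-z_l)/(-z_l)$, we find
\[
W'(1)=\frac{2p}{\Pi}\prod_l(1-z_l)^2,\qquad
W'(z_j)=-\frac p\Pi\,k_j^2\,\sigma_j\prod_{l\ne j}(z_j-z_l)^2 .
\]
At $z_0=1$ we have $\kappa=1$. So (\ref{sign}) gives
\begin{equation}
p\,\Pi>0,\qquad c_j:=-\sigma_j/\kappa_j>0 .
\label{cj}
\end{equation}

\subsection{$N$ soliton solution}

For $N=0$, formula (\ref{qr}) says that $q$ and $r$ are constant. Let $N\ge1$.
The conditions $\Psi(x,1/z_j)=\kappa_j\Psi(x,z_j)$ determine $P$ and $Q$, as in
the direct construction of solitons by Date \cite{Date}. They read
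\begin{equation}
\sum_{i=1}^{N+1}P_i\,h_j(i)=0,\quad\sum_{i=0}^NQ_i\,h_j(i)=0,\qquad
h_j(i)=z_j^{-i}e^{x/z_j}-\kappa_jz_j^ie^{z_jx}.
\label{lin}
\end{equation}
Let $C_n=\det[h_j(n+i)]$, where $1\le j\le N$ and $0\le i<N$. Split each row into
its two terms. Then $C_n$ becomes a sum, over subsets $I$, of multiples of
Vandermonde determinants with nodes $1/z_j$ for $j\in I$ and $z_j$ for
$j\notin I$. The ratio of such a determinant to the determinant $V$ with nodes
$z_1,\dots,z_N$ is $\prod_{j\in I}\sigma_j\prod_{j<l,\ j,l\in I}A_{jl}$. Hence
\[
C_n=V\prod_{j=1}^N\big(-\kappa_jz_j^ne^{z_jx}\big)\cdot F_{1-n}(x,0),
\]
where $F_n$ is the function (\ref{Fn}) with $e^{\eta_j^{(0)}}=c_jz_j^{-2}$. By
(\ref{cj}) these phases are real, and so $C_n\ne0$. Cramer's rule in (\ref{lin})
and formula (\ref{qr}) now give
\[
q=\frac{(-1)^N}{p}\,\frac{C_0}{C_1}=\frac1{p\Pi}\,\frac{F_1}{F_0},\qquad
r=(-1)^Np\,\frac{C_2}{C_1}=p\Pi\,\frac{F_{-1}}{F_0}.
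\]
These are the initial values of (\ref{Nsol}) with $\mu=1/(p\Pi)>0$. By
Theorem~\ref{T1}, the data of a global solution are admissible and determine it.
We obtain our second main result.

\begin{theorem}\label{T2}
Let smooth nowhere vanishing initial data satisfy (\ref{decay}). Equation
(\ref{RNLS}) has a global solution with these data if and only if they are the
initial values of an $N$-soliton solution (\ref{Nsol}), (\ref{sym}) with finite
$N\ge0$. The global solution is then that $N$-soliton solution.
\end{theorem}

For $N\ge1$ the function $F_0$ is a positive combination of at least two
different exponentials in $x$. So $w-1=(\ln F_0)_{xx}\ge ce^{-C|x|}$ at $t=0$,
with $c>0$. Two consequences follow. First, no nonzero perturbation of
$(\rho_\infty,u_\infty)$ with compact support or Gaussian decay has a global
solution, however small it is. Second, the wall-like profile $\rho>\rho_\infty$,
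which was observed for one soliton in \cite{LP}, is shared by every global
solution satisfying (\ref{decay}) other than the background itself.

\subsection{Slower decay}

Finally we show that the rate in (\ref{decay}) is essential. We use the inverse
scattering theory of the Toda lattice (\ref{Toda}) on $n\in\mathbb Z$, in the
following form (\cite{Fl}; \cite{Teschl}, Chapters 10 and 13).

Let $R_+$ be a smooth function on the unit circle which vanishes near $\pm1$,
with $|R_+|<1$ and $R_+(\bar z)=\overline{R_+(z)}$. Let $\mathcal T$ be the outer
function with $|\mathcal T|^2=1-|R_+|^2$ and $\mathcal T(0)>0$, and put
$R_-(z)=-R_+(\bar z)\mathcal T(z)/\mathcal T(\bar z)$. Then there is a solution
of the lattice with $w_n(x)>0$ for all $n\in\mathbb Z$ and $x\in\R$, without
eigenvalues and with reflection coefficients $R_\pm(z)e^{\pm x(z-1/z)}$. It is
recovered from either of the two Marchenko equations, whose kernels are
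\[
H_\pm(l,x)=\frac1{2\pi}\int_{-\pi}^\pi R_\pm(e^{i\theta})\,
e^{\pm i(l\theta+2x\sin\theta)}\,d\theta .
\]
The Neumann series for these equations gives, for either sign,
\begin{equation}
|w_0-1|+|b_0|+|b_{-1}|\le C\sum_{\pm l\ge-4}|H_\pm(l,x)|
\label{Mar}
\end{equation}
whenever the sum is small.

Fix $0<a<a'<1$. Choose $R_+\not\equiv0$ in the Gevrey class of order $1/a'$, with
support in $\pi/6\le|\theta|\le\pi/3$. Harmonic conjugation preserves this class,
so $R_-$ has the same regularity and support. For $\pm l\ge-4$ and large $\pm x$,
the derivative of the phase on the support satisfies
\[
\pm(l+2x\cos\theta)\ge\tfrac12(|l|+|x|).
\]
We take the phase divided by $|l|+|x|$ as a new variable. This change is
uniformly analytic, so the decay of Fourier transforms of Gevrey functions gives
\[
|H_\pm(l,x)|\le C\exp\big(-c(|l|+|x|)^{a'}\big).
\]
Apply (\ref{Mar}) with the upper sign as $x\to+\infty$ and the lower sign as
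$x\to-\infty$. The data $w=w_0$, $v=b_0+b_{-1}$ then satisfy
$|w-1|+|v|\le C\exp(-c|x|^{a'})$, possibly with a smaller $c>0$.

The chain (\ref{chain}) of these data is the half $n\ge0$ of the lattice, so they
are admissible. They are not $N$-soliton data. Indeed, (\ref{Toda}) determines the
whole lattice from $w_0$ and $b_0$, and the data (\ref{Nsol}) generate the
reflectionless lattice $w_n=F_{1-n}F_{-1-n}/F_{-n}^2$. Theorem~\ref{T1} and the
symmetries (\ref{sym}) now give

\begin{theorem}\label{T3}
For every $0<a<1$, $\rho_\infty>0$ and $u_\infty\in\R$, equation (\ref{RNLS}) has
a global solution which is not an $N$-soliton solution and satisfies
\[
|\rho(x,0)-\rho_\infty|+|u(x,0)-u_\infty|\le Ce^{-|x|^a}.
\]
\end{theorem}

\begin{thebibliography}{99}
\bibitem{PL} O.~K. Pashaev and J.-H. Lee, Resonance solitons as black holes in
Madelung fluid, Mod. Phys. Lett. A 17 (2002) 1601.
\bibitem{LPRS} J.-H. Lee, O.~K. Pashaev, C. Rogers and W.~K. Schief, The resonant
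nonlinear Schr\"odinger equation in cold plasma physics, J. Plasma Phys. 73
(2007) 257.
\bibitem{LP} J.-H. Lee and O.~K. Pashaev, Solitons of the resonant nonlinear
Schr\"odinger equation with nontrivial boundary conditions: Hirota bilinear
method, Theor. Math. Phys. 152 (2007) 991.
\bibitem{Kaup} D.~J. Kaup, A higher-order water-wave equation and the method for
solving it, Prog. Theor. Phys. 54 (1975) 396.
\bibitem{KS} C. Klein and J.-C. Saut, On the Kaup--Broer--Kupershmidt systems,
EMS Surv. Math. Sci. 12 (2025) 215.
\bibitem{MY} V.~B. Matveev and M.~I. Yavor, Solutions presque p\'eriodiques et
\`a $N$-solitons de l'\'equation hydrodynamique non lin\'eaire de Kaup, Ann.
Inst. H. Poincar\'e A 31 (1979) 25.
\bibitem{H85} R. Hirota, Classical Boussinesq equation is a reduction of the
modified KP equation, J. Phys. Soc. Japan 54 (1985) 2409.
\bibitem{NZ} P.~V. Nabelek and V.~E. Zakharov, Solutions to the Kaup--Broer
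system and its 2+1 dimensional integrable generalization via the dressing
method, arXiv:1909.04804.
\bibitem{CER} T. Congy, G. El and G. Roberti, Soliton gas in bidirectional
dispersive hydrodynamics, arXiv:2010.10133.
\bibitem{SS} D.~H. Sattinger and J. Szmigielski, A Riemann--Hilbert problem for
an energy dependent Schr\"odinger operator, Inverse Problems 12 (1996) 1003.
\bibitem{ABM} D.~M. Ambrose, J.~L. Bona and T. Milgrom, Global solutions and
ill-posedness for the Kaup system and related Boussinesq systems, Indiana Univ.
Math. J. 68 (2019) 1173.
\bibitem{CL} C. Charlier and J. Lenells, On Boussinesq's equation for water
waves, arXiv:2204.02365.
\bibitem{LSY} A.~N. Leznov, A.~B. Shabat and R.~I. Yamilov, Canonical
transformations generated by shifts in nonlinear lattices, Phys. Lett. A 174
(1993) 397.
\bibitem{AFGZ} H. Aratyn, L.~A. Ferreira, J.~F. Gomes and A.~H. Zimerman, Toda
and Volterra lattice equations from discrete symmetries of KP hierarchies,
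arXiv:hep-th/9307147.
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger
operator, Acta Math. 156 (1986) 153.
\bibitem{AKNS} M.~J. Ablowitz, D.~J. Kaup, A.~C. Newell and H. Segur, The inverse
scattering transform -- Fourier analysis for nonlinear problems, Stud. Appl.
Math. 53 (1974) 249.
\bibitem{H73} R. Hirota, Exact $N$-soliton solution of a nonlinear lumped network
equation, J. Phys. Soc. Japan 35 (1973) 286.
\bibitem{JM} M. Jimbo and T. Miwa, Solitons and infinite dimensional Lie
algebras, Publ. RIMS Kyoto Univ. 19 (1983) 943.
\bibitem{Widder} D.~V. Widder, Positive temperatures on an infinite rod, Trans.
Amer. Math. Soc. 55 (1944) 85.
\bibitem{Date} E. Date, On a direct method of constructing multi-soliton
solutions, Proc. Japan Acad. Ser. A 55 (1979) 27.
\bibitem{Fl} H. Flaschka, On the Toda lattice II. Inverse-scattering solution,
Prog. Theor. Phys. 51 (1974) 703.
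\bibitem{Teschl} G. Teschl, \emph{Jacobi Operators and Completely Integrable
Nonlinear Lattices}, Amer. Math. Soc., Providence, 2000.
\end{thebibliography}

\end{document}
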